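\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\crk}{crk}
\begin{document}

\title{Schubert calculus and cohomology of oriented Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tG_{n,k}$ be the Grassmannian of oriented $k$--planes in $\mathbb{R}^{n}$.
From a Koszul resolution for the Schubert calculus of the unoriented
Grassmannians we determine the mod $2$ Betti numbers and the integral cohomology
groups of $\tG_{n,k}$ for all $n$ and $k$. We deduce exactly when there is
$4$--torsion, and settle the characteristic rank conjecture of Matszangosz and
Wendt: it holds outside two infinite families, where it fails by one.

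\begin{description}
\item[2020 Mathematics Subject Classification:] 57T15; 14M15; 13D02

\item[Key words:] Oriented Grassmannians, Schubert calculus, Koszul complexes
\end{description}
\end{abstract}

\section{Introduction}

Throughout, $G_{n,k}$ is the Grassmannian of $k$--planes in $\mathbb{R}^{n}$, and
$\tG_{n,k}$ is its double cover formed by the oriented planes. We put
$M_{n,k}=H^{\ast}(G_{n,k};\F)$. Its Poincar\'{e} polynomial is the Gaussian
binomial coefficient $P_{n,k}=\binom{n}{k}_{t}$.

The cohomology of $G_{n,k}$ has been understood since Ehresmann and Borel
\cite{E,B}. That of $\tG_{n,k}$ has not, although these manifolds form one of the
classical series of symmetric spaces. For $k\leq2$ they are spheres and quadrics.
The mod $2$ cohomology for $k=3$ was obtained only recently \cite{BC,CP,MW1}, and
elements of order $4$ in the integral cohomology were discovered in \cite{MW2}. To
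our knowledge not even the mod $2$ Betti numbers are known for general $k$.

\bigskip

\noindent\textbf{Problem 1.1.} \textsl{Determine the groups
$H^{r}(\tG_{n,k};\F)$ and $H^{r}(\tG_{n,k};\Z)$ for all $n,k,r$.}

\textsl{In particular, find the characteristic rank $\crk(n,k)$: the largest $r$
such that all mod $2$ classes of degree $\leq r$ are polynomials in the
Stiefel--Whitney classes of the tautological bundle.}

\bigskip

\noindent We solve this problem in a setting similar to that of Duan and Zhao
\cite{DZ}, the torus bundle $G\rightarrow G/T$ of a Lie group. Like them, we
work from the Schubert calculus of the base,
and recover the integral torsion from the Bockstein
cohomology. For the double cover the starting point is the Gysin sequence
\begin{equation}
0\rightarrow\coker e\rightarrow H^{\ast}(\tG_{n,k};\F)\rightarrow\ker
e\rightarrow0, \tag{1.1}
\end{equation}
where $e$ is multiplication by $w_{1}$ on $M_{n,k}$. We use a regular sequence to present
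$\oplus_{k}M_{n,k}$, for all $k$ at once and compatibly with $e$.

The answer is recursive. For $n\geq2$ let $h$ be the power of $2$ with $h<n\leq2h$,
and set
\[
q=2h,\qquad s=n-h,\qquad m=q-n .
\]
Thus $s+m=h$ and $m<n/2$. Call a pair $(i,j)$ \textsl{admissible} if $2i+j=k$,
$0\leq i\leq s$ and $0\leq j\leq m$, and call it \textsl{even} or \textsl{odd}
according to the parity of $i+j$. For such a pair put
\begin{equation}
g(i,j)=(i+j)(h-i-j)-j(m-j),\qquad Z_{ij}=t^{g(i,j)}\binom{s}{i}_{t^{2}}. \tag{1.2}
\end{equation}
The sums below run over the even, respectively odd, admissible pairs.

\bigskip

\noindent\textbf{Theorem 1.2.} \textsl{The mod $2$ Poincar\'{e} polynomial of
$\tG_{n,k}$ is}
\[
\widetilde{P}_{n,k}=C_{n,k}(t)+t^{k(n-k)}C_{n,k}(t^{-1}),
\]
\textsl{where $C_{n,k}=1$ for $n\leq1$, and where for $n\geq2$}
\[
C_{n,k}=\sum_{\rm even}Z_{ij}C_{m,j}+\frac{1-t}{1-t^{q}}\Bigl(P_{n,k}
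-\sum_{\rm even}Z_{ij}P_{m,j}+t^{h}\sum_{\rm odd}Z_{ij}P_{m,j}\Bigr).
\]

The integral answer needs some combinatorics. For $-1\leq a\leq n-1$ the
\textsl{domino} $D_{a}$ is the set $\{a,a+1\}\cap\{0,\cdots,n-1\}$. The dominoes
$D_{-1}$ and $D_{n-1}$ are \textsl{short}, the others are \textsl{long}. A
\textsl{pattern} $\alpha$ of type $(n,k)$ consists of a \textsl{parity}
$\ve\in\Z/2$ and a $k$--element set $S$ that is a union of dominoes $D_{a}$ with
$a\equiv\ve$. Its degree is $|\alpha|=\sum_{x\in S}x-\binom{k}{2}$. For $n\geq2$ it
has a \textsl{weight} $\omega(\alpha)$ and a \textsl{reduction}
$\overline{\alpha}$, a pattern of parity $\ve+s$ and of some type $(m,j)$, defined
as follows.

\begin{quote}
i) Let $m>0$. A domino $D_{a}$ of $\alpha$ contributes $1$ to $\omega(\alpha)$ if
$a<s$, contributes $0$ if $s\leq a\leq h-2$, and $-1$ if $a\geq h-1$. To form
$\overline{\alpha}$, replace each $D_{a}$ with $s\leq a\leq h-2$ by $D_{a-s}$,
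delete the other long dominoes, and replace $D_{-1}$ by $D_{m-1}$ and $D_{n-1}$ by
$D_{-1}$.

ii) Let $m=0$. Then $\overline{\alpha}$ is empty. For even $k$ a domino $D_{a}$
contributes $1$ if $a<h-1$, contributes $-1$ if $h-1\leq a\leq n-2$, and $0$ if
$a=n-1$. For odd $k$ put $\omega(\alpha)=1$ if $0\in S$, and $\omega(\alpha)=-1$
otherwise.
\end{quote}

\noindent The \textsl{sign} $\sg(\alpha)$ is $0$ if $k\in\{0,n\}$. Otherwise it is
the sign of $\omega(\alpha)$ if $\omega(\alpha)\neq0$, and is
$\sg(\overline{\alpha})$ if $\omega(\alpha)=0$. Finally, let $\nu(\alpha)$ be the
number of integers $c\geq1$ such that either $2c<|\omega(\alpha)|$, or
$2c=|\omega(\alpha)|$ and $\sg(\overline{\alpha})=\sg(\alpha)$.

\bigskip

\noindent\textbf{Theorem 1.3.} \textsl{One has
$H^{r}(\tG_{n,k};\Z)\cong\Z^{a_{r}}\oplus(\Z/2)^{b_{r}}\oplus(\Z/4)^{c_{r}}$ with}
\[
\sum a_{r}t^{r}=Q_{n,k},\quad\sum b_{r}t^{r}=\frac{t}{1+t}(\widetilde{P}
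_{n,k}-Q_{n,k})-F_{n,k},\quad\sum c_{r}t^{r}=F_{n,k}.
\]
\textsl{Here $Q_{n,k}=\sum_{\alpha}t^{|\alpha|}$, $F_{n,0}=F_{n,n}=0$, and for
$0<k<n$}
\begin{equation}
F_{n,k}=\sum_{\rm even}Z_{ij}F_{m,j}
+\sum_{\omega(\alpha)>0}\sum_{c=1}^{\nu(\alpha)}t^{|\alpha|+1+c(q-2)}
+\sum_{\omega(\alpha)<0}\sum_{c=1}^{\nu(\alpha)}t^{|\alpha|-c(q-2)}, \tag{1.3}
\end{equation}
\textsl{where $\alpha$ runs over the patterns of type $(n,k)$.}

\bigskip

Since $\tG_{n,k}\cong\tG_{n,n-k}$, the next two results cover all cases.

\bigskip

\noindent\textbf{Corollary 1.4.} \textsl{Let $k\leq n/2$. Then
$H^{\ast}(\tG_{n,k};\Z)$ has no element of order $4$ if and only if one of the
following holds:}

\begin{quote}
\textsl{i) $k\leq4$;\quad ii) $n$ is a power of $2$ and $k$ is odd;}

\textsl{iii) $n-1$ is a power of $2$ and $k=5$.}
\end{quote}

The characteristic rank is known for $k\leq4$ \cite{K,PPR,PR}, see Lemma 5.1. For
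$k\geq5$ and $h\geq16$ Matszangosz and Wendt \cite{MW1} conjectured formula (1.4)
below. In \cite{MW2} they proved that it is an upper bound, and that equality holds
for $(n,k)=(q-1,5)$ and $(q,6)$.

\bigskip

\noindent\textbf{Theorem 1.5.} \textsl{For $5\leq k\leq n/2$ one has}
\begin{equation}
\crk(n,k)=\min(q,\,ks+h)-2, \tag{1.4}
\end{equation}
\textsl{with precisely the following exceptions:}

\begin{quote}
\textsl{i) $\crk(10,5)=10$ and $\crk(11,5)=\crk(12,6)=13$;}

\textsl{ii) $\crk(n,k)=q-3$ if $n=h+2\geq18$ and $k\in\{h/2,\,h/2+1\}$.}
\end{quote}

\noindent The first counterexample to the conjecture is thus $\tG_{18,8}$, with
characteristic rank $29$ instead of $30$.

Section 2 constructs the Koszul resolution and describes the Bockstein cohomology.
Section 3 gives the Jordan form of $e$, and with it Theorem 1.2. The integral
cohomology is treated in Section 4, and the characteristic rank in Section 5. The
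cup product is not considered.

The Koszul complex of Borel's relations was used for fixed $k$ in \cite{MW1}; ours
is a different one. The shape of Theorem 3.1, and the idea of comparing Koszul
complexes modulo free modules, come from the work of Himstedt and Symonds \cite{HS}
on exterior powers of representations of cyclic $2$--groups. There the operator is
an automorphism of the exterior algebra, while here it is a derivation, and the
answers differ. For derivations the exterior square was decomposed by Korhonen
\cite{Ko}.

\section{Preliminaries in Koszul complexes}

All vector spaces are graded and over $\F$, and $[E]$ is the Poincar\'{e} series of
$E$. Recall that in characteristic $2$ the square of a derivation is a derivation.

\subsection{Schubert calculus in exterior form}

Let $V_{n}$ have the basis $v_{0},\cdots,v_{n-1}$ with $\deg v_{a}=a$, and put
$v_{n}=0$. Define derivations $\partial_{0},\partial_{1}$ of the exterior algebra
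$\Lambda V_{n}$ by
\[
\partial_{\ve}v_{a}=v_{a+1}\ \text{ if }a\equiv\ve\bmod2,\qquad\partial_{\ve}
v_{a}=0\ \text{ otherwise.}
\]
They have square zero. We lower all degrees in $\Lambda^{k}V_{n}$ by
$\binom{k}{2}$, and write $H_{\ve}$ for cohomology with respect to
$\partial_{\ve}$.

\bigskip

\noindent\textbf{Lemma 2.1.} \textsl{There is a graded isomorphism
$M_{n,k}\cong\Lambda^{k}V_{n}$ under which}
\[
e=\partial_{0}+\partial_{1},\qquad\{Sq^{1},Sq^{1}+e\}=\{\partial_{0},\partial
_{1}\}.
\]
\textsl{The monomials $\prod_{x\in S}v_{x}$ of the patterns of parity $\ve$ form a
basis of $H_{\ve}(M_{n,k})$.}

\bigskip

\noindent\textbf{Proof.} In terms of the Stiefel--Whitney roots
$x_{1},\cdots,x_{k}$ the Schubert classes are the Schur polynomials
$\det(x_{r}^{a_{l}})/\Delta$ with $a_{1}<\cdots<a_{k}<n$, where $\Delta$ is the
Vandermonde determinant. The Schur polynomials with $a_{k}\geq n$ vanish in
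$M_{n,k}$. Send a Schubert class to $v_{a_{1}}\cdots v_{a_{k}}$. On the numerators,
multiplication by $w_{1}=\sum x_{r}$ acts as $\partial_{0}+\partial_{1}$, and
$Sq^{1}=\sum x_{r}^{2}\partial/\partial x_{r}$ acts as $\partial_{1}$. Since
$Sq^{1}\Delta=(k-1)w_{1}\Delta$, we get $Sq^{1}=\partial_{1}+(k-1)e$. Finally, the
complex $(\Lambda V_{n},\partial_{\ve})$ is the tensor product of the exterior
algebras on the dominoes of parity $\ve$, and the cohomology of each factor is
spanned by $1$ and its top class.$\square$

\subsection{The Koszul resolution}

Let $n\geq2$. Consider the algebras
\[
A=\F[v_{0},\cdots,v_{q-1}]/\langle v_{0}^{2},\cdots,v_{h-1}^{2}\rangle,\qquad
N=\Lambda(z_{h},\cdots,z_{n-1})\otimes\Lambda Y,
\]
where $Y$ has the basis $y_{n},\cdots,y_{q-1}$, and the Koszul complex
\[
K=A\otimes N,\qquad dz_{a}=v_{a}^{2},\quad dy_{a}=v_{a}.
\]
The $y_{a},z_{a}$ have homological degree $1$. Give $v_{a},y_{a}$ degree $a$ and
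\textsl{length} $1$, and give $z_{a}$ degree $2a$ and length $2$. The parts of
length $k$, with degrees lowered by $\binom{k}{2}$, are denoted $K^{(k)},N^{(k)}$.
They are finite dimensional.

Let the derivations $\partial_{\ve}$ act on the $v_{a}$ and on the $y_{a}$ by the
rule of Section 2.1 (with $v_{q}=y_{q}=0$), and by zero on the $z_{a}$. They commute
with $d$. For $e=\partial_{0}+\partial_{1}$ the derivation $e^{q}$ vanishes on $K$.
As $m<h$, the derivation $e^{h}$ vanishes on $N$. We regard $N$ as a complex with
$d=0$.

\bigskip

\noindent\textbf{Theorem 2.2.} \textsl{The projections
$\Lambda V_{n}\leftarrow K\rightarrow N$ are maps of differential algebras commuting
with $\partial_{0},\partial_{1}$. The first is a quasi--isomorphism. The kernel of
the second is a complex of free modules over $U=\F[e]/\langle e^{q}\rangle$.}

\bigskip

\noindent\textbf{Proof.} The algebra $A$ is free over $\F[v_{h},\cdots,v_{q-1}]$.
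Hence
\[
v_{h}^{2},\cdots,v_{n-1}^{2},v_{n},\cdots,v_{q-1}
\]
is a regular sequence in $A$. The quotient is $\Lambda V_{n}$, which is therefore
resolved by $K$.

The derivation $e^{h}$ of $A=\otimes_{a<h}(\Lambda(v_{a})\otimes\F[v_{a+h}])$ sends
$v_{a}$ to $v_{a+h}$ and kills $v_{a+h}$. So it is again a Koszul differential, and
is exact on the augmentation ideal $A^{+}$. It is then exact on the kernel
$A^{+}\otimes N$, in each length and homological degree. This forces all Jordan
blocks of $e$ to have size $q$.$\square$

\bigskip

The complex $N^{(k)}$ is the sum of the spaces $z_{X}\Lambda^{j}Y$, where $(i,j)$ is
admissible and $z_{X}$ is the product of the $z_{a}$ over an $i$--element set $X$.
This summand has homological degree $u=i+j$. By $y_{n+a}\mapsto v_{a}$ it is a copy
of $M_{m,j}$, on which $\partial_{\ve}$ acts as $\partial_{\ve+s}$, with degrees
raised by $2\sum_{a\in X}a+jn+\binom{j}{2}-\binom{k}{2}$. Write this number as
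$g_{X}+hu$. For fixed $(i,j)$ the least value of $g_{X}$ is
$ih+js-i^{2}-2ij=g(i,j)$, so that
\begin{equation}
\sum_{|X|=i}t^{g_{X}}=Z_{ij}. \tag{2.1}
\end{equation}

\subsection{The Bockstein cohomology of $\tG_{n,k}$}

Let $M$ be a graded space with square zero operators $\partial_{0},\partial_{1}$ of
degree $1$, and let $e$ be their sum. Then $e\partial_{\ve}=\partial_{\ve+1}e$. The
two operators induce the same differential on $\ker e$, and also on $\coker e$. With
$\deg\eta=0$ form the complex
\[
\Gamma(M)=M\oplus M\eta,\qquad\delta(x+y\eta)=\partial_{0}x+(ex+\partial_{1}
y)\eta .
\]
The isomorphism $x+y\eta\mapsto(x,x+y)$ identifies its cohomology with
$H(M):=H_{0}(M)\oplus H_{1}(M)$. It contains the subcomplex $\ker e\subset M$, and
the quotient is quasi--isomorphic to $(\coker e)\eta$. We get an exact sequence
\begin{equation}
\cdots\rightarrow H^{r}(\ker e)\overset{\iota}{\rightarrow}H^{r}(M)\rightarrow
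H^{r}(\coker e)\rightarrow H^{r+1}(\ker e)\rightarrow\cdots \tag{2.2}
\end{equation}
and we set $F(M)=\ker\iota$, $I(M)=\operatorname{Im}\iota$.

Let $\Z^{w}$ be the local system on $G_{n,k}$ defined by $w_{1}$. We use the
classical fact that \textsl{all torsion in $H^{\ast}(G_{n,k};\Z)$ and in
$H^{\ast}(G_{n,k};\Z^{w})$ has order $2$} (\cite{E}; see \cite{HMW} for twisted
coefficients).

\bigskip

\noindent\textbf{Lemma 2.3.} \textsl{The rational Poincar\'{e} polynomial of
$\tG_{n,k}$ is $Q_{n,k}$. The torsion of $H^{r}(\tG_{n,k};\Z)$ is killed by $4$, and
the number of its summands $\Z/4$ is the dimension of $F(M_{n,k})$ in degree $r$.}

\bigskip

\noindent\textbf{Proof.} The cohomology of $\tG_{n,k}$ is that of $G_{n,k}$ with
coefficients in the group ring $\mathcal{O}$ of $\Z/2$. There are exact sequences
\[
0\rightarrow\Z^{w}\rightarrow\mathcal{O}\rightarrow\Z\rightarrow0,\qquad
0\rightarrow\mathcal{O}\rightarrow\Z\oplus\Z^{w}\rightarrow\F\rightarrow0 .
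\]
The first splits rationally, which gives the bound $4$ (compare \cite{MW2}). The
Bockstein operators for $\Z$ and $\Z^{w}$ are $Sq^{1}$ and $Sq^{1}+e$. So the
rational Poincar\'{e} polynomial is $[H(M_{n,k})]=Q_{n,k}$.

The sequence (1.1) is compatible with $Sq^{1}$. Let $x\in\ker e$ with $Sq^{1}x=0$.
Since all torsion has order $2$, $x$ lifts to both $\Z$ and $\Z^{w}$. By the second
sequence $x$ is the image of an integral class of $\tG_{n,k}$, hence of an
$Sq^{1}$--cocycle. Thus the connecting map of (1.1) vanishes, and by (2.2) the
Bockstein cohomology of $\tG_{n,k}$ has the series
\[
[H(\ker e)]+[H(\coker e)]=Q_{n,k}+(1+t^{-1})[F(M_{n,k})].
\]
On the other hand, summands $\Z$, $\Z/2$, $\Z/4$ in degree $r$ contribute $t^{r}$,
$0$, $t^{r}+t^{r-1}$ to this series.$\square$

\section{The additive structure on $H^{\ast}(\tG_{n,k};\F)$}

Write $[a,b)$ for the Jordan block of $e$ with basis in the degrees $a,\cdots,b-1$.

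\bigskip

\noindent\textbf{Theorem 3.1.} \textsl{Let $n\geq2$. For each admissible pair
$(i,j)$, each term $t^{g}$ of $Z_{ij}$ and each block $[a,b)$ of $M_{m,j}$, counted
with multiplicities, $M_{n,k}$ has one block}
\[
[a+g,\,b+g)\ \text{ \textsl{if} }(i,j)\text{ \textsl{is even}},\qquad
[b+g-h,\,a+g+h)\ \text{ \textsl{if} }(i,j)\text{ \textsl{is odd}}.
\]
\textsl{All the remaining blocks of $M_{n,k}$ have size $q$.}

\bigskip

\noindent\textbf{Proof.} The bounded derived category of finite graded
$U$--modules, modulo the bounded complexes of free modules, is equivalent to the
stable category of $U$ \cite{R}. A module $E$ in homological degree $u$ corresponds
to the cosyzygy $\Omega^{-u}E$. By Theorem 2.2, $M_{n,k}$ agrees up to free summands
with $\oplus\,\Omega^{-u}(z_{X}\Lambda^{j}Y)$. The blocks $[a+g_{X}+hu,b+g_{X}+hu)$
of $z_{X}\Lambda^{j}Y$ have size at most $h$, so they are not free. For a non--free
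block $\Omega^{-1}[a,b)=[b-q,a)$, and $\Omega^{-2}$ lowers degrees by $q$. Now apply
(2.1).$\square$

\bigskip

\noindent\textbf{Proof of Theorem 1.2.} Let $C_{n,k}=[\coker e]$. By Poincar\'{e}
duality $\ker e$ is dual to $\coker e$, so (1.1) gives the first formula. For a
$U$--module $E$ put
\[
\chi(E)=(1-t)[E]-(1-t^{q})[E/eE].
\]
Then $\chi[a,b)=t^{a+q}-t^{b}$, which vanishes on free blocks. On the two kinds of
blocks in Theorem 3.1 its values are $t^{g}\chi[a,b)$ and $-t^{g+h}(t^{a}-t^{b})$.
Therefore
\[
\chi(M_{n,k})=\sum_{\rm even}Z_{ij}\,\chi(M_{m,j})-(1-t)t^{h}\sum_{\rm odd}
Z_{ij}P_{m,j},
\]
which is the recursion for $C_{n,k}$.$\square$

\section{The integral cohomology $H^{\ast}(\tG_{n,k};\Z)$}

By Lemma 2.3 and the universal coefficient theorem, Theorem 1.3 follows from part
i) of the next result. Part ii) is needed for the induction.

\bigskip

\noindent\textbf{Theorem 4.1.} \textsl{Let $M=M_{n,k}$.}

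\begin{quote}
\textsl{i) $[F(M)]=F_{n,k}$.}

\textsl{ii) In each degree, the dimensions of $I(M)\cap H_{\ve}(M)$ and of
$H(M)/(I(M)+H_{\ve+1}(M))$ are the numbers of patterns of that degree and of parity
$\ve$ with sign $-1$ and with sign $1$, respectively.}
\end{quote}

For $k\in\{0,n\}$ the map $\iota$ is the diagonal $\F\rightarrow\F\oplus\F$. For
$(n,k)=(2,1)$ it is the inclusion of $\F v_{1}$ in $H_{1}(M)=V_{2}$. The theorem
holds in these cases. We assume from now on that $n\geq3$, so that $h$ is even.

\subsection{The periodic complex}

Let $M$ be as in Section 2.3, finite dimensional and with $e^{q}=0$. With a variable
$\zeta$ of degree $2-q<0$ form the complexes
$R(M)=\Gamma(M)[\zeta]\subset T(M)=\Gamma(M)[\zeta^{\pm1}]$, where
\[
\delta(x+y\eta)=\partial_{0}x+\zeta e^{q-1}y+(ex+\partial_{1}y)\eta .
\]
They are finite dimensional in each degree. View them as double complexes, with
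$\zeta^{c}M$ in column $2c$ and $\zeta^{c}M\eta$ in column $2c+1$. The horizontal
maps are $e$ and $\zeta e^{q-1}$. The same definitions apply to $K^{(k)}$ and
$N^{(k)}$: for the part of homological degree $u$ we lower both the column and the
degree by $u$, and we add $d$ to the horizontal differential.

Let $T^{+}$ be the quotient of $T$ by the negative columns and by the horizontal
cocycles in column $0$. There is an exact sequence
\begin{equation}
0\rightarrow\ker e\rightarrow R(M)\rightarrow T^{+}(M)\rightarrow0. \tag{4.1}
\end{equation}
On a free $U$--module the horizontal differential of $T$ is exact. So by Theorem 2.2
both maps $T(M_{n,k})\leftarrow T(K^{(k)})\rightarrow T(N^{(k)})$ are isomorphisms
on horizontal cohomology. They induce compatible isomorphisms
\begin{equation}
\Phi:HT(M_{n,k})\cong H(N^{(k)})[\zeta^{\pm1}],\qquad HT^{+}(M_{n,k})\cong
HT^{+}(N^{(k)}). \tag{4.2}
\end{equation}
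Here we have used that $d$ and $e^{q-1}$ vanish on $N$.

\subsection{The image of $HR(M_{n,k})$}

In Sections 4.2 and 4.3 we assume that \textsl{$m>0$ or $k$ is even}. For a pattern
$\alpha$ of parity $\ve$ let $\widehat{\alpha}\in H_{\ve}(N^{(k)})[\zeta]$ be the
product of the following elements, taken over its dominoes $D_{a}$.

\begin{center}
\begin{tabular}
[c]{c|c|c|c|c}\hline\hline
$a=-1$ & $0\leq a<s$ & $s\leq a\leq h-2$ & $h-1\leq a\leq n-2$ & $a=n-1$\\\hline
$\zeta y_{q-1}$ & $\zeta z_{a+h}$ & $\zeta y_{a+h}y_{a+h+1}$ & $z_{a+1}$ &
$y_{n}$\\\hline\hline
\end{tabular}
\end{center}

\noindent If $m=0$ we use $z_{h}$ for $D_{h-1}$, and $\zeta z_{q-1}$ for the two
short dominoes together. By inspection $\widehat{\alpha}$ has degree $|\alpha|$, and
\begin{equation}
\widehat{\alpha}=\zeta^{\gamma}z_{X}\overline{\alpha}\quad\text{with}\quad
2\gamma-u=\omega(\alpha), \tag{4.3}
\end{equation}
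where $\overline{\alpha}$ is read as a monomial in $\Lambda^{j}Y$ and $u=|X|+j$. Each
pair $(X,\overline{\alpha})$ arises exactly once. By Lemma 2.1 the
$\widehat{\alpha}$ form a basis of $H(N^{(k)})[\zeta^{\pm1}]$ over
$\F[\zeta^{\pm1}]$.

\bigskip

\noindent\textbf{Lemma 4.2.} \textsl{The map $\Phi$ identifies $L=HR(M_{n,k})$ with
the free $\F[\zeta]$--module on the $\widehat{\alpha}$. Moreover $L/\zeta
L=H(M_{n,k})$, and the $\widehat{\alpha}$ of parity $\ve$ reduce to a basis of
$H_{\ve}(M_{n,k})$.}

\bigskip

\noindent\textbf{Proof.} We use induction on $n$. Adjoin $\lambda$ with
$\lambda^{2}=\zeta$, of degree $1-h$, and let $R_{\ve}(M)$ be $M[\lambda]$ with the
differential $\partial_{\ve}+\lambda e^{h}$ (plus $d$ in the case of $K$). From
$\partial_{\ve}e^{h-1}=e^{h-1}\partial_{\ve+1}$ one checks that
\begin{equation}
\rho(x+y\eta)=(x+\lambda e^{h-1}y,\ x+y+\lambda e^{h-1}y) \tag{4.4}
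\end{equation}
defines a natural isomorphism of complexes
$R(M)\otimes_{\F[\zeta]}\F[\lambda]\cong R_{0}(M)\oplus R_{1}(M)$.

For $N$ the map $\rho$ induces the identity of $H(N)[\lambda]$. To see this we must
show that, for a cocycle $x+y\eta$ of $\Gamma(\Lambda^{j}Y)$, the element $e^{h-1}y$
is a coboundary for both $\partial_{0}$ and $\partial_{1}$. If $m\leq h/2$ then
$e^{h-1}=0$. If $h/2<m<h$, the lemma for $M_{m,j}$ says that every class of
$\Gamma(M_{m,j})$ lifts to the complex $R(M_{m,j})$ formed with $h$ in place of $q$.
This means that $e^{h-1}y$ is a coboundary in $\Gamma$, as required. (The condition
is symmetric in $\partial_{0},\partial_{1}$, since $y$ ranges over
$\ker\partial_{0}+\ker\partial_{1}$.)

After extension of scalars $\Phi$ is therefore induced by the sum of the two maps
\[
\Phi_{\ve}:HR_{\ve}(\Lambda V_{n})\cong HR_{\ve}(K)\rightarrow H_{\ve}
(N)[\lambda].
\]
These are ring homomorphisms, because $\partial_{\ve}+\lambda e^{h}$ is a
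derivation. By (4.2) they become bijective when $\lambda$ is inverted. Hence the rank
of $HR_{\ve}(M_{n,k})$ over $\F[\lambda]$ is the number of patterns of parity $\ve$,
that is, $\dim H_{\ve}(M_{n,k})$. By universal coefficients $HR_{\ve}(M_{n,k})$ is
free, with reduction $H_{\ve}(M_{n,k})$ modulo $\lambda$.

It remains to show that its image under $\Phi_{\ve}$ is the $\F[\lambda]$--span of
the $\widehat{\alpha}$ of parity $\ve$. Sum over all $k$ (over even $k$ if $m=0$).
Both sides are then algebras generated in length $\leq2$, the first by Lemma 2.1 and
Nakayama's lemma. So let $k\leq2$. Express the images of homogeneous lifts of the
patterns $\alpha$ in the basis $\widehat{\beta}$. The entries of the resulting matrix
are $0$ or $\lambda^{r}$, where $|\beta|-|\alpha|=r(h-1)$. Its determinant is nonzero
of degree $0$, hence is $1$. We only have to exclude $r<0$. Consider two distinct
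patterns of the same parity, and recall that $h-1$ is odd.

\begin{quote}
a) If $k=1$, then $n$ is even and $n<q$. The degrees differ by $n-1$, which lies
strictly between $h-1$ and $2(h-1)$. So the entry is $0$.

b) If $k=2$ and one pattern consists of the two short dominoes, the degrees differ by
an even number $\leq n-4<2(h-1)$. So $r=0$.

c) For two long dominoes the degrees differ by a nonzero multiple of $4$ that is at
most $2(n-2)\leq4(h-1)$. So the entry is $0$ unless $n=q$ and the dominoes are
$D_{0}$, $D_{q-2}$. In that case $r<0$ would give a term
$\lambda^{-4}\zeta z_{h}$, which does not lie in $H_{\ve}(N)[\lambda]$.
\end{quote}

\noindent The lemma follows, since $\F[\lambda]$ is free over $\F[\zeta]$.$\square$

\subsection{The proof of Theorem 4.1}

We argue by induction on $n$. Let $M=M_{n,k}$ with $0<k<n$, and let
$\psi:L\rightarrow HT^{+}(M)$ be induced by (4.1). The map $\iota$ is the composition
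$H(\ker e)\rightarrow L\rightarrow L/\zeta L$. Consequently
\begin{equation}
[F(M)]=t\,[\coker\psi]+[\ker\psi\cap\zeta L],\qquad I(M)=(\ker\psi+\zeta L)/\zeta L.
\tag{4.5}
\end{equation}

We compute $\psi$ by (4.2). The complex $T(N^{(k)})$ is the direct sum of the
complexes $\zeta^{\gamma}z_{X}\Gamma(\Lambda^{j}Y)$, each occupying two columns
$p,p+1$, where $p=2\gamma-u$. Such a summand contributes all of its cohomology to
$HT^{+}$ if $p>0$, and nothing if $p<0$. If $p=0$ it contributes the cohomology of
$\coker e$ on $\Lambda^{j}Y$, through the map in (2.2). By (4.3) the element
$\zeta^{c}\widehat{\alpha}$ belongs to a summand with $p=\omega(\alpha)+2c$, and by
Lemma 4.2 it lies in $L$ exactly when $c\geq0$. So $\psi$ splits along the summands.

The summands with $p<0$ contribute to $\ker\psi$ the elements
$\zeta^{c}\widehat{\alpha}$ with $0\leq2c<-\omega(\alpha)$. Those with $p>0$
contribute to $\coker\psi$ the elements $\zeta^{-c}\widehat{\alpha}$ with
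$0<2c<\omega(\alpha)$. By (4.5) they account for the terms of (1.3) with
$2c<|\omega(\alpha)|$.

Now take a summand with $p=0$. Then $(i,j)$ is even, and the cohomology is a copy of
$H(M_{m,j})$ with degrees raised by $g_{X}$. By (2.2) the cokernel of
$H(M_{m,j})\rightarrow H(\coker e)$ has the series $t^{-1}F_{m,j}$. By (2.1) and
(4.5) these cokernels give the first sum in (1.3).

For the remaining contribution, let $W=W_{0}\oplus W_{1}$ be a homogeneous part of
this copy, split by the parity of $\alpha$, and let $I\subset W$ correspond to
$I(M_{m,j})$. Then $W$ adds $I\cap L$ to $\ker\psi$ and $W/(I+W\cap L)$ to
$\coker\psi$. We claim that all patterns $\alpha$ belonging to $W_{\ve}$ have the
same weight, and that the weights for $W_{0}$ and $W_{1}$ are opposite if both spaces
are nonzero. Indeed, each $a\in X$ contributes $(-1)^{a+\ve}$ to $\omega(\alpha)$.
The dominoes of $\overline{\alpha}$ contribute in total $0$ if $j$ is even, and
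$-(-1)^{\ve}$ if $j$ and $n$ are odd. If $j$ is odd and $n$ is even then $W_{0}=0$,
and the parity of the degree decides which short domino is present. This proves the
claim, and leaves two cases.

\begin{quote}
a) The weight is $0$. Then $W\subset L$ and $W\cap\zeta L=0$. So $W$ adds nothing to
$F(M)$, and adds $I$ to $I(M)$.

b) The weights are nonzero. Choose $\ve$ so that all patterns in $W_{\ve}$ have
negative weight and all those in $W_{\ve+1}$ have positive weight. Then $W\cap
L=W\cap\zeta L=W_{\ve}$, so $W$ adds nothing to $I(M)$. It adds $I\cap W_{\ve}$ to
$\ker\psi\cap\zeta L$, and $W/(I+W_{\ve})$ to $\coker\psi$. By ii) for $M_{m,j}$ the
dimensions of these spaces count the patterns in $W$ with
$\sg(\alpha)=\sg(\overline{\alpha})=-1$, and with
$\sg(\alpha)=\sg(\overline{\alpha})=1$.
\end{quote}

\noindent Case b) gives the terms of (1.3) with $2c=|\omega(\alpha)|$, which proves
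i). We have also found that $I(M)$ is the direct sum of the span of the
$\widehat{\alpha}$ of negative weight and of the spaces $I$ in case a). By the
definition of the sign, ii) follows from ii) for the $M_{m,j}$.$\square$

\subsection{The case $m=0$, $k$ odd}

Here all patterns have parity $1$. Those containing $0$ have even degree and sign
$1$; let $J$ be their generating series. The others have sign $-1$ and the series
$t^{q-1}J$. Since $F_{n,k}=0$, Theorem 4.1 asserts that $\iota$ is an isomorphism
onto the odd part of $H(M)$.

By Lemma 4.2 for $k=2$, the long dominoes lift to cocycles of $R_{1}(\Lambda V_{n})$.
Multiplying by their products of length $k-1$ gives a chain map from a sum of shifted
copies of $R_{1}(V_{n})$ to $R_{1}(M)$. By Lemma 2.1 it is a quasi--isomorphism
modulo $\lambda$, hence a quasi--isomorphism. Likewise $R_{0}(V_{n})$ and $R_{0}(M)$
are acyclic. By (4.4), $HR(M)$ is thus a sum of copies of $HR(V_{n})$, with shifts
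given by $J$.

Both $V_{n}$ and $M$ are free over $U$ by Theorem 3.1, so for both of them (4.1) gives
$HR=H(\ker e)$. In particular $HR(V_{n})=\F v_{q-1}$. Therefore $HR(M)=H(\ker e)$ has
the series $t^{q-1}J$ and is killed by $\zeta$. The kernel of $\iota$ is $\zeta
HR(M)=0$, and its image is the odd part of $H(M)$ by dimension. This finishes the
proofs of Theorems 4.1 and 1.3.$\square$

\subsection{The elements of order $4$}

\noindent\textbf{Proof of Corollary 1.4.} All terms of (1.3) have nonnegative
coefficients. If $k\leq4$ then $|\omega(\alpha)|\leq2$. When equality holds,
$\overline{\alpha}$ is empty or is one short domino whose sign differs from
$\sg(\alpha)$. So $F_{n,k}=0$ by induction. Case ii) is Section 4.4. In case iii)
$s=1$, so all $|\omega(\alpha)|\leq1$, and the only even pair is $(1,3)$. Again
$F_{n,k}=0$.

In the remaining cases let $\alpha$ be the pattern $\{0,\cdots,k-1\}$ of parity $k$.

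a) If $k$ is even and $s\geq5$, or $k$ is odd and $s\geq4$, then
$\omega(\alpha)\geq3$ and $\nu(\alpha)\geq1$.

b) If $k$ is even and $s=3,4$, or $k$ is odd and $s=2,3$, then $\omega(\alpha)=2$. No
long domino of $\overline{\alpha}$ contributes $-1$, and the first contributes $1$.
For even $k$ this gives $\sg(\overline{\alpha})=1$. For odd $k$ there is also a short
domino contributing $-1$. If $k\geq7$ then $h\geq16$, and the second long domino
contributes $1$ too. If $k=5$ then $\omega(\overline{\alpha})=0$, and the next
reduction is $D_{-1}$ of type $(s,1)$. So $\sg(\overline{\alpha})=1$ and
$\nu(\alpha)=1$ throughout.

c) If $k$ is even and $s\leq2$, or $k\geq7$ is odd and $s=1$, then $h\geq16$. The
pair $(0,k)$, respectively $(1,k-2)$, is even and has $5\leq j\leq m-5$. As $6\leq
m-h/2<h/2$, we get $F_{m,j}\neq0$ from a).$\square$

\bigskip

\noindent\textbf{Example 4.3.} For $\tG_{10,5}$ one has $(h,s,m)=(8,2,6)$,
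$Z_{13}=t^{7}+t^{9}$ and $Z_{05}=Z_{21}=t^{10}$. With $C_{6,3}=(1+t^{2})(1+t^{3})$,
Theorems 1.2 and 1.3 give
\begin{align*}
C_{10,5}={}&1+t^{2}+t^{3}+2t^{4}+2t^{5}+2t^{6}+2t^{7}+3t^{8}\\
&+2t^{9}+2t^{10}+t^{11}+2t^{12}+t^{14}
\end{align*}
and $F_{10,5}=t^{11}+t^{15}$. In particular $H^{11}\cong H^{15}\cong\Z/4$.$\square$

\section{The characteristic rank}

Let $\kappa(n,k)=\kappa(n,n-k)$ be the least $b$ such that $M_{n,k}$ has a block
$[a,b)$. Then $\kappa(n,0)=1$, and $\crk(n,k)=\kappa(n,k)-2$ by (1.1). The block
starting in degree $0$ has $b\leq q$, while free blocks have $b\geq q$. By Theorem
3.1, $\kappa(n,k)$ is therefore the minimum of $q$ and of the numbers
\begin{equation}
\beta(i,j)=\begin{cases}g(i,j)+\kappa(m,j)&\text{for even admissible pairs,}\\
g(i,j)+h&\text{for odd admissible pairs.}\end{cases} \tag{5.1}
\end{equation}
We first recover the known values.

\bigskip

\noindent\textbf{Lemma 5.1.} \textsl{For $k\leq n/2$ one has $\kappa(n,1)=n$,
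$\kappa(n,2)\in\{n-1,n\}$ and $\kappa(n,4)=\min(q,4s+h)-3$. Moreover
$\kappa(n,3)=\min(q-3,3s+h)$ if $n<q$, and $\kappa(q,3)=q$.}

\bigskip

\noindent\textbf{Proof.} The case $k=1$ is clear. For $k=2$ we have $\beta(1,0)=q-1$,
and $\beta(0,2)=n-m+\kappa(m,2)$ if $m\geq2$. By induction $\kappa(n,2)$ is the odd
one of $n-1,n$. For $k=3$ we have $\beta(1,1)=q-3$ if $m\geq1$, and $\beta(0,3)=3s+h$
if $m\geq3$; for $m\leq2$ one has $3s+h\geq q-3$ anyway.

For $k=4$ we have $\beta(2,0)=q-3$ if $s\geq2$, and $\beta(1,2)=q+2s-5$ if $m\geq2$.
The least of these is $q-3$. The value $\beta(0,4)=4s+\kappa(m,4)$ matters only if
$s<h/2$. It is then $4s+5$ if $h=8$, and by induction $\min(4s+h,5h/2)-3$ if
$h\geq16$.$\square$

\bigskip

\noindent\textbf{Proof of Theorem 1.5.} We use induction on $h\geq8$. Put
$\mu=\min(q,ks+h)$. If $ks<h$ then $(0,k)$ is admissible and $\beta(0,k)\leq ks+h$.
Hence always $\kappa(n,k)\leq\mu$, and we must find the pairs with $\beta<\mu$.

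Put $i^{\prime}=s-i$, $j^{\prime}=m-j$, $u=i+j$, $u^{\prime}=i^{\prime}+j^{\prime}$.
Then $u+u^{\prime}=h$ and
\[
g(i,j)=uu^{\prime}-jj^{\prime}=ii^{\prime}+ij^{\prime}+i^{\prime}j .
\]
The numbers $2i+j$ and $2i^{\prime}+j^{\prime}$ are $k$ and $n-k$. They are at least
$5$, so $u,u^{\prime}\geq3$.

Let $h=8$, so that $\mu=16$. For an odd pair $\{u,u^{\prime}\}=\{3,5\}$ and
$jj^{\prime}\leq5$, whence $\beta\geq18$. For an even pair $u=u^{\prime}=4$, $j=8-k$,
$j^{\prime}=8-n+k$ and $\beta=16-jj^{\prime}+\kappa(j+j^{\prime},j)$. This is
$12,15,15$ for $(j,j^{\prime})=(3,3),(3,2),(2,2)$, and $17$ otherwise. These are the
exceptions i).

Let $h\geq16$. Lemma 5.1 and the inductive hypothesis give, for $0<j<m$:

\begin{quote}
a) $\kappa(m,j)\geq m-3$;

b) if $s\leq h/4$ then $\kappa(m,j)\geq\min(m-1,h-3)$, and $\kappa(m,j)\geq h-3$ when
$j,j^{\prime}\geq3$;

c) if $s<h/4$ and $j,j^{\prime}\geq5$ then $\kappa(m,j)=h$.
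\end{quote}

\noindent The value $\beta$ is unchanged when $(i,j)$ and $(i^{\prime},j^{\prime})$
are interchanged. So we may assume $i\leq i^{\prime}$, allowing $2i+j$ to be either
$k$ or $n-k$.

\textsl{Case 1: $i=0$.} Here $g(i,j)=js$ and $j\geq k$. For odd $j$ we get
$\beta=js+h\geq\mu$. For even $j$, so $j\geq6$, there are five possibilities.

\begin{quote}
If $j^{\prime}=0$, then $s\geq3$ and $\beta=ms+1\geq2(m+s)=q$.

If $j^{\prime}>0$ and $s\geq h/4$, then $\beta\geq6s+m-3\geq q$ by a).

If $j^{\prime}\geq5$ and $s<h/4$, then $\beta=js+h\geq\mu$ by c).

If $1\leq j^{\prime}\leq4$ and $2\leq s<h/4$, then by b)
\[
\beta\geq(m-4)s+m-1=h-1+s(h-s-5)\geq3h-15\geq q.
\]

If $1\leq j^{\prime}\leq4$ and $s=1$, then $j^{\prime}$ is odd and $\geq3$. So
$j^{\prime}=3$, $k=5$ and $\beta\geq2h-7\geq h+5\geq\mu$ by b).
\end{quote}

\noindent In the other cases $i\geq1$, and we write $g(i,j)=h-1+E$ with
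\[
E=(i-1)(i^{\prime}-1)+(i-1)j^{\prime}+(i^{\prime}-1)j .
\]

\textsl{Case 2: $i\geq1$, $s=2$.} Then $i=i^{\prime}=1$ and $E=0$, and we may take
$j=k-2$. For $k=5$ we get $\beta\geq2h-4\geq h+10\geq\mu$ from b). For $k\geq6$ we
get $\beta=q-1$, using c) when $k$ is odd. This is less than $\mu$ exactly when
$2k\geq h$. These are the exceptions ii).

\textsl{Case 3: $i\geq1$, $s\geq3$.} Then $E\geq1$, so $\beta\geq q$ for odd pairs.
For an even pair $u,u^{\prime}\geq4$. If $jj^{\prime}=0$ then
$\beta>uu^{\prime}\geq4(h-4)\geq q$. If $jj^{\prime}>0$ then a) gives $\beta\geq
q+E-s-4$, and we are done when $E\geq s+4$. For $i\geq2$ this holds, since
\[
E-(s-2)=(i-1)(i^{\prime}-1)+(i-1)(j^{\prime}-1)+(i^{\prime}-1)(j-1)\geq h-5 .
\]
For $i=1$ one has $E=(s-2)j$ with $j\geq3$ odd, which leaves only
$(s,j)=(3,3),(3,5),(4,3)$. There b) gives $\beta\geq q-4+E$. This is at least $q$ in
the last two instances. In the first $k=5$, and $\beta\geq q-1\geq
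h+15\geq\mu$.$\square$

\end{document}
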